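\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}
\allowdisplaybreaks

\begin{document}

\title{Private Information Retrieval from MDS-Coded and Colluding Databases:\\ Exact Capacities for Two Stored Messages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two messages are stored in $N$ databases, each message with an $(N,K)$ MDS code. A user wants one of them, and no $T$ colluding databases should learn which one. We determine the capacity of this private information retrieval (PIR) problem in two open cases. First, with $\kappa=\min\{K,N-K\}$, the capacity is $NK/(2NK-(N-T)\kappa)$ whenever $T\geq N+1-N/\kappa$, and every linear MDS storage code attains it. This range includes $T=N-1$ for all $N$ and $K$. Within it, coded storage with $K\leq N/2$ has the same capacity as full replication. Second, we settle the instance $N=4$, $K=T=2$, whose capacity Sun and Jafar placed between $3/5$ and $8/13$. It is $8/13$, attained by an explicit zero-error scheme for a storage code over $\F_4$. Both schemes turn the undesired message into a redundant noise vector, in the manner of wiretap channel II coding. The user downloads part of this vector and cancels the rest, while any $T$ databases are unable to detect the redundancy. The converse holds for all storage codes and retrieval schemes, linear or not.
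\end{abstract}

\section{Introduction}

In private information retrieval (PIR) \cite{Chor}, a user reads one message from a group of databases without disclosing its index. The capacity is the largest possible ratio of the message size to the download size. Sun and Jafar found it for $N$ replicated databases \cite{SJ}. Two basic extensions were solved soon afterwards: replicated databases of which any $T$ may collude \cite{SJT}, and non-colluding databases that hold an $(N,K)$ MDS encoding of each message \cite{BUcoded}. For two stored messages, their capacities are $N/(N+T)$ and $N/(N+K)$, respectively.

The combination of coding and collusion has been open since then, even for two messages. Freij-Hollanti et al.\ \cite{FGHK} conjectured a formula, which for two messages and $K+T\leq N$ reads $N/(N+K+T-1)$. A scheme for general MDS codes appears in \cite{ZG}, and \cite{HFLH} proves the conjectured formula within the class of linear schemes of full support-rank. The conjecture itself is false. For $N=4$, $K=T=2$, where it predicts $4/7$, Sun and Jafar \cite{SJconj} achieve $3/5$. They show that $3/5$ is optimal among linear schemes for their storage code, and prove the general upper bound $8/13$. They also find the two-message capacity for $K=N-1$ and for some further small instances. Recently, \cite{STXZ} extended the counterexample to many parameters. For $T=2$ and generalized Reed--Solomon storage it achieves $(N^2-N)/(N^2+KN-2K)$, which is again $3/5$ at $N=4$, $K=2$. Multi-message retrieval with unresponsive and Byzantine databases is treated in \cite{SZ}, with direct converses for $K=1$ or $T=1$. To our knowledge, the unrestricted two-message capacity was not known for any infinite family with $2\leq K\leq N-2$ and $2\leq T\leq N-1$, nor for the smallest such instance.

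A similar use of noise appears in the work of Banawan and Ulukus \cite{BUwtc} on a different problem, namely, PIR from replicated, non-colluding databases through the wiretap channel II of Ozarow and Wyner \cite{OW}. There, the useful symbols are covered by an MDS-coded noise vector. The user downloads just enough noise symbols to rebuild the vector and subtracts it. To a wiretapper that selects a limited number of positions, the same vector is indistinguishable from one with no redundancy. In our schemes, the $T$ colluding databases play the role of the wiretapper, and the undesired message that of the noise. With replicated storage this can be done directly, and it amounts to the MDS-coded interference of \cite{SJT}. With coded storage there is an obstacle: each coordinate of the noise vector has to be computed from the share of a single database. Can such a vector still be highly redundant, and yet look like the desired symbols in any $T$ positions?

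In this paper, we give two constructions in which it can. In the first, we choose a random subspace of linear functions of the undesired message, and ask each database for functions in that subspace which it is able to compute. For $K\leq N/2$ and $T\geq N+1-N/K$, a counting identity shows that any $T$ of these queries are almost uniform. A small correction makes the privacy perfect, and the dual code handles $K>N/2$. The second construction is for $N=4$, $K=T=2$. It uses queries that are linear over $\F_2$ but not over $\F_4$, and obtains the desired queries from the undesired ones by conjugation and scaling. Both constructions meet an upper bound that, like the converse in \cite{BUwtc}, bounds the interference conditioned on the view of an eavesdropper. Our eavesdropper is fictitious and observes stored shares.

Several other ingredients are borrowed. Using two families of query spaces with the same $T$-wise distribution, and then compressing the answers, is the framework of \cite{SJconj}, developed further in \cite{STXZ}. Subfield traces are a standard tool in the repair of Reed--Solomon codes \cite{GW}, and \cite{SunCross} shows that the repair bandwidth of a $(4,2)$ code depends on whether its cross-ratio lies in the prime field. Our correction step adapts \cite{AGM}, and our compression step is linear Slepian--Wolf coding \cite{SW}.

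\section{System Model}

Let $1\leq K\leq N-1$ and $1\leq T\leq N$, and write $[N]=\{1,\dots,N\}$. The messages $W_1,W_2$ are independent and uniform, with $H(W_1)=H(W_2)=L$ bits. Database $n$ stores a share $Y_{i,n}$ of each message $W_i$. The share is a function of $W_i$, and
\begin{align}\label{mds}
H(Y_{i,n})=\frac{L}{K},\qquad H(W_i\mid Y_{i,S})=0\quad\text{for all } S\subseteq[N],\ |S|=K.
\end{align}
Hence, any $K$ shares of a message are independent.

To retrieve $W_\theta$, the user draws queries $Q^{[\theta]}=(Q_1^{[\theta]},\dots,Q_N^{[\theta]})$ independently of the messages. Database $n$ returns an answer $A_n^{[\theta]}$, which is a fixed function of $(Q_n^{[\theta]},Y_{1,n},Y_{2,n})$. The privacy constraint is
\begin{align}\label{privacy}
Q_S^{[1]}\sim Q_S^{[2]}\quad\text{for all } S\subseteq[N],\ |S|\leq T,
\end{align}
where $\sim$ is equality in distribution. The decoding error probability must vanish as $L\to\infty$. By Fano's inequality, this gives the reliability constraint
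\begin{align}\label{reliability}
H(W_\theta\mid A_{[N]}^{[\theta]},Q^{[\theta]})=o(L).
\end{align}
If the answers have total length $D$ bits, the rate is $L/D$. The capacity $C(N,K,T)$ is the supremum of the achievable rates over all storage codes satisfying \eqref{mds} and all retrieval schemes. Throughout, $\kappa=\min\{K,N-K\}$.

\section{Main Results and Discussions}

We begin with an upper bound that applies to all parameters.

\begin{theorem}[Upper bound]\label{thm:upper}
For every integer $j$ with $\max\{0,T-N+K\}\leq j\leq\min\{K,T\}$,
\begin{align}\label{upper}
C(N,K,T)\leq\frac{NK}{NK+K^2+j(T-j)}.
\end{align}
\end{theorem}

Section~\ref{sec:converse} contains the proof.

\begin{remark}
Theorem~\ref{thm:upper} recovers the two-message bounds of \cite{SJT,BUcoded}, and those of \cite{SJconj} for $K=N-1$ and for $(N,K,T)=(4,2,2)$. Its proof uses standard tools. The main contribution of this paper is achievability.
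\end{remark}

\begin{theorem}[Lower bound for large colluding sets]\label{thm:general}
Suppose that
\begin{align}\label{range}
\kappa\,(N-T+1)\leq N.
\end{align}
Then, for every linear $(N,K)$ MDS storage code over any finite field, the rate $NK/(2NK-(N-T)\kappa)$ is achievable.
\end{theorem}

\begin{theorem}[Lower bound for $N=4$, $K=T=2$]\label{thm:422}
Let $\F_4=\{0,1,\omega,\omega^2\}$. For the storage code $(x,y)\mapsto(x,\,y,\,x+y,\,x+\omega y)$ and $T=2$, there is a zero-error scheme that retrieves $8$ symbols of $\F_4$ by downloading $13$.
\end{theorem}

Section~\ref{sec:achievable} contains the proofs. Both lower bounds meet Theorem~\ref{thm:upper}.

\begin{corollary}[Exact capacity]\label{cor}
We have $C(4,2,2)=8/13$. Furthermore, if $T\geq N+1-N/\kappa$, then
\begin{align}\label{capacity}
C(N,K,T)=\begin{cases}\dfrac{N}{N+T}, & K\leq N/2,\\[3mm]
\dfrac{NK}{2NK-(N-T)(N-K)}, & K\geq N/2.\end{cases}
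\end{align}
\end{corollary}

\begin{remark}
For $\kappa=1$, condition \eqref{range} always holds, and \eqref{capacity} gives the known capacities for $K=1$ \cite{SJT} and $K=N-1$ \cite{SJconj}. The new families have $\kappa\geq2$. They include $T=N-1$ for every $K$, and every $T\geq N/2+1$ for $K\in\{2,N-2\}$. Together with the case $T=1$ in \cite{BUcoded}, Corollary~\ref{cor} completes the two-message problem for $N\leq4$.
\end{remark}

\begin{remark}
The first line of \eqref{capacity} is the capacity with replicated storage. Thus, in this range, the storage can be reduced by a factor of $K$ with no loss in retrieval rate. Without collusion, every $K\geq2$ incurs a loss.
\end{remark}

\begin{remark}
Theorem~\ref{thm:422} is consistent with the linear bound $3/5$ in \cite{SJconj}, which concerns the code $(x,y,x+y,x+2y)$. The coefficients of that code lie in the prime field. Our scheme is linear only over $\F_2$, and it relies on $\omega\notin\F_2$.
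\end{remark}

\begin{remark}
We do not determine the capacity for $N\geq5$ and $2\leq T<N+1-N/\kappa$, or for three or more messages. We also leave open whether a nonlinear scheme can exceed $3/5$ when the storage code is fixed to be that of \cite{SJconj}.
\end{remark}

\section{Converse Proof}\label{sec:converse}

Imagine an eavesdropper that knows $W_1$, the queries, and the shares of $W_2$ in a set $B$ of databases. For $S$ disjoint from $B$, its uncertainty about the answers from $S$ is
\begin{align}
h^{[\theta]}(S\mid B)=H\big(A_S^{[\theta]}\,\big|\,Y_{2,B},W_1,Q^{[\theta]}\big).
\end{align}
We write $h^{[\theta]}(S)$ when $B$ is empty. Let $u_n=h^{[2]}(\{n\})$ and $u=\frac1N\sum_n u_n$.

\begin{lemma}[Consequences of privacy and MDS storage]\label{lem:basic}
Let $S,B\subseteq[N]$ be disjoint.
\begin{enumerate}
\item If $|S|\leq T$, then $h^{[1]}(S\mid B)=h^{[2]}(S\mid B)$.
\item If $|S|+|B|\leq K$, then $h^{[\theta]}(S\mid B)=\sum_{n\in S}u_n$ for $\theta=1,2$.
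\item If $|B|\leq K$, then $h^{[2]}([N]\setminus B\mid B)\geq(K-|B|)L/K-o(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since the queries are independent of the messages, $h^{[\theta]}(S\mid B)$ is the expectation of a fixed function of $Q_S^{[\theta]}$. Item 1 then follows from \eqref{privacy}.

Given $W_1$ and the queries, $A_n^{[\theta]}$ is a function of $Y_{2,n}$. In item 2, the shares indexed by $S\cup B$ are independent. Hence $h^{[\theta]}(S\mid B)=\sum_{n\in S}h^{[\theta]}(\{n\})$, and each term is $u_n$ by item 1.

In item 3, the conditioning determines $A_B^{[2]}$. The left side is therefore at least $I(W_2;A_{[N]}^{[2]}\mid Y_{2,B},W_1,Q^{[2]})$, which is $H(W_2\mid Y_{2,B})-o(L)$ by \eqref{reliability}. Finally, $H(W_2\mid Y_{2,B})=(K-|B|)L/K$ by \eqref{mds}.
\end{proof}

Fix $j$ as in Theorem~\ref{thm:upper}. For $0\leq t\leq N-K+j$, let $\phi(t)$ be the average of $h^{[2]}(S\mid B)$ over all disjoint pairs with $|B|=K-j$ and $|S|=t$. The conditions on $j$ ensure that $j\leq T\leq N-K+j$.

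\begin{lemma}[Interference bound]\label{lem:interference}
$D-L+o(L)\geq(K-j)u+\phi(T)$.
\end{lemma}

\begin{proof}
By \eqref{reliability},
\begin{align}
D\geq H(A_{[N]}^{[1]}\mid Q^{[1]})=I(W_1;A_{[N]}^{[1]}\mid Q^{[1]})+h^{[1]}([N])=L-o(L)+h^{[1]}([N]).
\end{align}
For disjoint $B,S$ with $|B|=K-j$ and $|S|=T$,
\begin{align}
h^{[1]}([N])&\geq h^{[1]}(B)+H(A_S^{[1]}\mid A_B^{[1]},W_1,Q^{[1]})\label{i1}\\
&\geq h^{[1]}(B)+h^{[1]}(S\mid B)\label{i2}\\
&=\sum_{n\in B}u_n+h^{[2]}(S\mid B),\label{i3}
\end{align}
where \eqref{i1} is the chain rule, \eqref{i2} holds because $(Y_{2,B},W_1,Q^{[1]})$ determines $A_B^{[1]}$, and \eqref{i3} uses items 1 and 2 of Lemma~\ref{lem:basic}. Averaging over $(B,S)$ gives the claim.
\end{proof}

\begin{lemma}[Interpolation]\label{lem:interpolation}
With $\gamma=j(T-j)/(N-K)$, we have $\phi(T)\geq ju+\gamma(L/K-u)-o(L)$.
\end{lemma}

\begin{proof}
Choose $B$ uniformly and put the other databases in a uniformly random order. Then $\phi(t+1)-\phi(t)$ is the expected entropy of the $(t+1)$th answer, given the first $t$ answers and the view of the eavesdropper. Dropping the first answer from the conditioning shows that this is at most $\phi(t)-\phi(t-1)$. Hence $\phi$ is concave. By Lemma~\ref{lem:basic}, $\phi(j)=ju$ and $\phi(N-K+j)\geq jL/K-o(L)$. Evaluating the chord between these two points at $T$ gives the claim.
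\end{proof}

We now combine the lemmas. Item 3 of Lemma~\ref{lem:basic} with $B=\emptyset$ gives $Nu\geq h^{[2]}([N])\geq L-o(L)$. Also, $\gamma\leq j\leq K$. Therefore,
\begin{align}
D-L+o(L)&\geq(K-\gamma)u+\gamma\frac LK\\
&\geq(K-\gamma)\frac LN+\gamma\frac LK-o(L)=\frac{K^2+j(T-j)}{NK}\,L-o(L).
\end{align}
Dividing by $L$ and letting $L\to\infty$ proves Theorem~\ref{thm:upper}.

\section{Achievable Scheme}\label{sec:achievable}

In both schemes, each database receives one query space per message and computes the corresponding symbols from its share. The desired symbols are independent and determine the desired message. The undesired symbols are redundant and form the noise vector. We start with the smallest instance, where everything is explicit.

\subsection{Motivating Example: $N=4$ Databases, $K=2$, $T=2$}

This subsection proves Theorem~\ref{thm:422}.

\subsubsection{The Query Spaces}

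For $z\in\F_4$, let $\bar z=z^2$ and $\tr z=z+\bar z\in\F_2$. Recall that $\omega^2=\omega+1$. The columns of the generator matrix are
\begin{align}
c_1=(1,0),\qquad c_2=(0,1),\qquad c_3=(1,1),\qquad c_4=(1,\omega).
\end{align}
Let $[ij]=[ji]=\det(c_i,c_j)$. Then $[14]=\omega$, $[34]=\omega^2$, and the other four determinants are $1$. In particular, the code is MDS.

A block of a message is a pair of vectors $x,y\in\F_4^2$, and its shares are $s_1=x$, $s_2=y$, $s_3=x+y$, $s_4=x+\omega y$. For any $w\in\F_4^2$, database $n$ can compute the bit $\tr(w\cdot s_n)$. As the trace form is nondegenerate, $\sum_n\tr(w_n\cdot s_n)$ vanishes for all $x,y$ if and only if
\begin{align}\label{relation}
w_1=w_3+w_4,\qquad w_2=w_3+\omega w_4.
\end{align}

For $\{i,j,k,l\}=\{1,2,3,4\}$, define
\begin{align}
u_{ik}=[jl]\,c_k,\qquad v_{ik}=[jk][kl]\,\bar c_k,
\end{align}
where the conjugation is coordinatewise. Let $U_i=\{0\}\cup\{u_{ik}:k\neq i\}$ and $V_i=\{0\}\cup\{v_{ik}:k\neq i\}$. These sets are listed in Table~\ref{tab:spaces}. The three vectors in each cell sum to zero, so every $U_i$ and $V_i$ is a two-dimensional space over $\F_2$.

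\begin{table}[h]
\centering
\caption{The nonzero vectors of the query spaces, in increasing order of $k$.}\label{tab:spaces}
\begin{tabular}{|c|c|c|}\hline
$i$ & $V_i$ (desired message) & $U_i$ (undesired message)\\ \hline
1 & $(0,1),\ (\omega^2,\omega^2),\ (\omega^2,\omega)$ & $(0,\omega^2),\ (1,1),\ (1,\omega)$\\
2 & $(\omega,0),\ (\omega^2,\omega^2),\ (1,\omega^2)$ & $(\omega^2,0),\ (\omega,\omega),\ (1,\omega)$\\
3 & $(\omega,0),\ (0,1),\ (\omega,1)$ & $(1,0),\ (0,\omega),\ (1,\omega)$\\
4 & $(1,0),\ (0,1),\ (1,1)$ & $(1,0),\ (0,1),\ (1,1)$\\ \hline
\end{tabular}
\end{table}

\begin{lemma}[Properties of the query spaces]\label{lem:422}\leavevmode
\begin{enumerate}
\item The only solution of \eqref{relation} with $w_n\in V_n$ for all $n$ is zero.
\item Write $w_4=(e_1,e_2)\in U_4$ and $w_3=(e_3,e_4\omega)\in U_3$, with $e_1,\dots,e_4\in\F_2$. These extend to a solution of \eqref{relation} with $w_1\in U_1$, $w_2\in U_2$ if and only if $e_1+e_2+e_3+e_4=0$.
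\item For all $i\neq j$, there is $g_{ij}\in GL_2(\F_4)$ such that $g_{ij}U_i=V_i$ and $g_{ij}U_j=V_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Write $w_4=(e_1,e_2)$ and $w_3=(e_3\omega,e_4)$, with binary $e_1,\dots,e_4$. Then $w_1=(e_1+e_3\omega,\,e_2+e_4)$ has its second coordinate in $\F_2$. The only such vectors in $V_1$ are $(0,0)$ and $(0,1)$, so $e_1=e_3=0$. Now $w_2=(0,\,e_4+e_2\omega)$. Every nonzero vector of $V_2$ has a nonzero first coordinate, so $e_2=e_4=0$.

2. Here $w_1=(e_1+e_3,\,e_2+e_4\omega)$ and $w_2=(e_3+e_1\omega,\,(e_2+e_4)\omega)$. By Table~\ref{tab:spaces}, each of the conditions $w_1\in U_1$ and $w_2\in U_2$ is equivalent to $e_1+e_3=e_2+e_4$.

3. Let $k,l$ be the other two indices. Both $\{c_k,c_l\}$ and $\{\bar c_k,\bar c_l\}$ are bases of $\F_4^2$. Hence
\begin{align}
g_{ij}\,c_l=[kl]\,\bar c_k,\qquad g_{ij}\,c_k=[kl]\,\bar c_l
\end{align}
defines an invertible $\F_4$-linear map. It sends $u_{il}=[jk]c_l$ to $v_{ik}$, and $u_{ik}=[jl]c_k$ to $v_{il}$. Thus $g_{ij}U_i=V_i$. The definition of $g_{ij}$ is symmetric in $i$ and $j$, so also $g_{ij}U_j=V_j$.
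\end{proof}

\subsubsection{The Scheme}

Each message consists of two blocks, that is, $8$ symbols of $\F_4$. If $s_n,s_n'$ are the shares of the two blocks, the symbol of database $n$ associated with $w\in\F_4^2$ is
\begin{align}
\tr(w\cdot s_n)+\omega\tr(w\cdot s_n')\in\F_4.
\end{align}
This symbol is additive in $w$, and the four symbols associated with any solution of \eqref{relation} sum to zero.

The user draws $g,g'$ independently and uniformly from $GL_2(\F_4)$. It assigns the space $gV_n$ to the desired message and $g'U_n$ to the undesired message. It sends these two sets to database $n$, with the one for $W_1$ first. The database selects a binary basis of each set by a fixed public rule, and computes the associated symbols $a_{n1},a_{n2}$ of $W_1$ and $b_{n1},b_{n2}$ of $W_2$. The $13$ downloaded symbols are shown in Table~\ref{tab:answers}.

\begin{table}[h]
\centering
\caption{The answers for $N=4$, $K=T=2$, for either desired message.}\label{tab:answers}
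\begin{tabular}{|c|c|c|c|}\hline
Database 1 & Database 2 & Database 3 & Database 4\\ \hline
$a_{11},\ a_{12}$ & $a_{21},\ a_{22}$ & $a_{31}+b_{31}$ & $a_{41}+b_{41}$\\
$b_{11},\ b_{12}$ & $b_{21},\ b_{22}$ & $a_{32}+b_{32}$ & $a_{42}+b_{42}$\\
 & & $a_{32}+\omega a_{31}$ & \\ \hline
\end{tabular}
\end{table}

\paragraph{Decodability:} Since $g$ and $g'$ are $\F_4$-linear and invertible, they preserve \eqref{relation}. Suppose that $W_1$ is desired. By item 2 of Lemma~\ref{lem:422} with $(e_1,e_2,e_3,e_4)=(0,0,1,1)$, the answers of databases 1 and 2 reveal one of $b_{31}$, $b_{32}$, $b_{31}+b_{32}$, and the user knows which one. The answer of database 3 determines $(a_{31},a_{32},b_{31},b_{32})$ up to adding $\lambda(1,\omega,1,\omega)$ with $\lambda\in\F_4$. Such an addition changes $b_{31}$, $b_{32}$, $b_{31}+b_{32}$ by $\lambda$, $\lambda\omega$, $\lambda\omega^2$, respectively. Hence the revealed symbol removes the ambiguity, and the user has all four symbols of database 3.

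By item 2 again, every $w_4\in U_4$ occurs in a solution of \eqref{relation}. The user therefore computes $b_{41},b_{42}$ from the undesired symbols of the first three databases and cancels them. It now has all eight symbols $a_{n1},a_{n2}$. By item 1, they contain eight independent binary linear functions of each $8$-bit block, so they determine $W_1$. The vector $(1,\omega,1,\omega)$ is unchanged when $a$ and $b$ are interchanged, so the same argument applies when $W_2$ is desired.

\paragraph{Privacy:} By item 3, $(gV_i,gV_j)=(gg_{ij}U_i,\,gg_{ij}U_j)$, and $gg_{ij}$ is uniform. Hence databases $i$ and $j$ see two independent and identically distributed pairs of spaces, one for each message. Their view has the same distribution for $\theta=1$ and $\theta=2$. This proves Theorem~\ref{thm:422}.

\subsection{General Achievable Scheme}

We now assume \eqref{range}. It is equivalent to the first inequality below, and it implies the second because $N\geq\kappa$:
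\begin{align}\label{range2}
(T-1)\kappa\geq N(\kappa-1),\qquad T\geq\kappa.
\end{align}
We work over an extension $\F_q$ of the field of the storage code. This only groups consecutive symbols and does not change what is stored. Constants in $O(\cdot)$ depend only on $N$. For a measure $\sigma$ on a product of $N$ finite sets, $\sigma_S$ is its marginal on the coordinates in $S$, and $\|\sigma\|$ is its $\ell_1$ norm.

The first lemma constructs the noise vector.

\begin{lemma}[Hidden redundancy]\label{lem:hidden}
Let $f_1,\dots,f_N\in\F_q^\kappa$ be such that any $\kappa$ of them form a basis. For $\kappa$-dimensional subspaces $B_1,\dots,B_N$ of $\F_q^N$, let $r(B)=\dim\sum_n f_n\otimes B_n$. Let $\mu^0$ be the distribution under which the $B_n$ are independent and uniform. Then:
\begin{enumerate}
\item Under $\mu^0$, $r(B)=N\kappa$ with probability $1-O(1/q)$.
\item There is a distribution $\nu^0$ under which $r(B)\leq T\kappa$ always, and for which $\|\nu^0_S-\mu^0_S\|=O(1/q)$ whenever $|S|\leq T$.
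\end{enumerate}
\end{lemma}

\begin{proof}
Let $X=\F_q^\kappa\otimes\F_q^N$ and $X_n=f_n\otimes\F_q^N$, so that $\dim X=N\kappa$ and $\dim X_n=N$. Fix $S$ with $|S|=T$; smaller sets follow by taking marginals. We first show that, under $\mu^0$, each of the events
\begin{align}
\sum_{i\in[N]}f_i\otimes B_i&=X,\label{span1}\\
X_n+\sum_{i\in S\setminus\{n\}}f_i\otimes B_i&=X\qquad(n\in S)\label{span2}
\end{align}
has probability $1-O(1/q)$.

Generate each $B_i$ by $\kappa$ independent uniform vectors. With probability $1-O(1/q)$ all the $B_i$ have dimension $\kappa$, and conditioned on this their law is $\mu^0$. Each event says that some $N\kappa\times N\kappa$ minor is nonzero, and each minor is a polynomial of degree at most $N\kappa$ in the generating vectors. By the Schwartz--Zippel lemma, it suffices to give, for each event, one choice of at most $\kappa$ vectors per index for which the event holds.

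For \eqref{span1}, give the $s$th unit vector of $\F_q^N$ to the indices $s,\dots,s+\kappa-1$ modulo $N$. Each index receives $\kappa$ vectors, and each unit vector is paired with a basis of $\F_q^\kappa$. For \eqref{span2}, there is nothing to prove if $\kappa=1$. Otherwise, run cyclically through the $T-1$ indices in $S\setminus\{n\}$, and give each unit vector in turn to the next $\kappa-1$ of them. By \eqref{range2}, these $\kappa-1$ indices are distinct, and no index receives more than $\kappa$ vectors. Counting $f_n$, each unit vector is again paired with a basis. This proves the claim, and item 1.

To define $\nu^0$, draw a subspace $Z\subseteq X$ of dimension $T\kappa$ uniformly. For every $n$,
\begin{align}\label{edim}
\dim(Z\cap X_n)\geq T\kappa+N-N\kappa=:e,
\end{align}
and $e\geq\kappa$ by \eqref{range}. Given $Z$, choose $f_n\otimes B_n$ uniformly among the $\kappa$-dimensional subspaces of $Z\cap X_n$, independently for each $n$. Then $r(B)\leq\dim Z=T\kappa$.

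Let $\mathcal G$ be the set of tuples $(B_n)_{n\in S}$ for which $\sum_{n\in S}f_n\otimes B_n$ has dimension $T\kappa$ and \eqref{span2} holds for all $n\in S$. Event \eqref{span1} makes this sum direct, so $\mu^0_S(\mathcal G)=1-O(1/q)$. Under $\nu^0$, a tuple in $\mathcal G$ can arise only from $Z=\sum_{n\in S}f_n\otimes B_n$. For this $Z$, \eqref{span2} gives equality in \eqref{edim} for all $n\in S$.

Let $G(a,b)=q^{b(a-b)}(1+O(1/q))$ be the number of $b$-dimensional subspaces of $\F_q^a$. Each tuple in $\mathcal G$ has probability
\begin{align}
\frac{1}{G(N,\kappa)^T}\ \text{ under }\mu^0_S,\qquad\qquad\frac{1}{G(N\kappa,T\kappa)\,G(e,\kappa)^T}\ \text{ under }\nu^0_S.
\end{align}
The two denominators have the same exponent, since
\begin{align}
T\kappa\,(N-T)\kappa+T\kappa\,(e-\kappa)=T\kappa\,(N-\kappa).
\end{align}
Thus $\nu^0_S/\mu^0_S=1+O(1/q)$ on $\mathcal G$. It follows that $\nu^0_S(\mathcal G)=1-O(1/q)$ as well, and item 2 holds.
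\end{proof}

Constraint \eqref{privacy} requires the marginals to be exactly equal. The next lemma achieves this by changing both distributions slightly.

\begin{lemma}[Exact matching of marginals]\label{lem:exact}
Let $\mu^0$ be a product distribution on a product of $N$ finite sets, and let $\nu^0$ be a distribution with $\|\nu^0_S-\mu^0_S\|\leq\epsilon$ for all $|S|\leq T$. Then there are distributions $\mu,\nu$ with $\mu_S=\nu_S$ for all $|S|\leq T$, such that $\mu\geq(1-3^N\epsilon)\mu^0$ and $\nu\geq(1-3^N\epsilon)\nu^0$ pointwise.
\end{lemma}

\begin{proof}
For a signed measure $\sigma$ and $R\subseteq[N]$, let $P_R\sigma=\sigma_R\otimes\mu^0_{[N]\setminus R}$. Since $\mu^0$ is a product, $P_RP_{R'}=P_{R\cap R'}$. Define $\Delta_J=\sum_{R\subseteq J}(-1)^{|J\setminus R|}P_R$. If $J\subseteq S$, then $P_S\Delta_J=\Delta_J$. Otherwise $P_S\Delta_J=0$, because adding or removing a fixed element of $J\setminus S$ pairs off the terms with opposite signs. Also, $\sum_{J\subseteq S}\Delta_J=P_S$ by M\"obius inversion.

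Take $\sigma=\nu^0-\mu^0$ and $\tau=\sum_{|J|\leq T}\Delta_J\sigma$. By the above, $P_S\tau=P_S\sigma$, that is, $\tau_S=\sigma_S$, for all $|S|\leq T$. The measure $\tau$ is a sum of at most $3^N$ terms $\pm P_R\sigma$ with $|R|\leq T$, so $\|\tau\|\leq3^N\epsilon$. Its total mass is zero, so its positive and negative parts $\tau^+,\tau^-$ have the same mass $b\leq3^N\epsilon$. Let
\begin{align}
\mu=\frac{\mu^0+\tau^+}{1+b},\qquad\nu=\frac{\nu^0+\tau^-}{1+b}.
\end{align}
Then $\nu-\mu=(\sigma-\tau)/(1+b)$ has zero marginal on every $S$ with $|S|\leq T$. The pointwise bounds follow from $1/(1+b)\geq1-b$.
\end{proof}

Let $c_1,\dots,c_N\in\F_q^K$ be the columns of the generator matrix of the storage code. A block is now a $K\times N$ matrix $\mathbf W$ over $\F_q$, and its share at database $n$ is $s_n=\mathbf W^{\mathsf T}c_n\in\F_q^N$. To \emph{read} the share through a subspace $V_n\subseteq\F_q^N$ means to compute $v\cdot s_n$ for each $v$ in the reduced echelon basis of $V_n$. The $N$ readings form a linear function of $\mathbf W$, whose rank is $\rk(V)=\dim\sum_nc_n\otimes V_n$.

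\begin{lemma}[Query distributions]\label{lem:queries}
There are distributions $\mu,\nu$ on $N$-tuples of $K$-dimensional subspaces of $\F_q^N$, with $\mu_S=\nu_S$ for all $|S|\leq T$, such that with probability $1-O(1/q)$,
\begin{align}
\rk(V)=NK\ \text{ under }\mu,\qquad\qquad\rk(V)\leq NK-(N-T)\kappa\ \text{ under }\nu.
\end{align}
\end{lemma}

\begin{proof}
If $\kappa=K$, apply Lemmas~\ref{lem:hidden} and \ref{lem:exact} with $f_n=c_n$, and let $V_n=B_n$. Then $\rk(V)=r(B)$, and $T\kappa=NK-(N-T)\kappa$.

If $\kappa=N-K$, let $f_n$ be the $n$th column of a parity-check matrix. Any $\kappa$ of these columns form a basis, since the dual of an MDS code is MDS. Apply the two lemmas and let $V_n=B_n^\perp$. Blocks correspond bijectively to tuples $(s_n)$ with $\sum_nf_n\otimes s_n=0$. All readings of a block vanish exactly when $s_n\in B_n$ for every $n$. Such blocks form the kernel of the map $\bigoplus_nB_n\to\sum_nf_n\otimes B_n$, which has dimension $N\kappa-r(B)$. Hence $\rk(V)=NK-N\kappa+r(B)$, and both claims follow.
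\end{proof}

The scheme has an integer parameter $m$. We take $q\geq m^2$, and each message consists of $m$ blocks. The steps are as follows.

\begin{enumerate}
\item \emph{Answer lengths:} For a tuple $V$, let $\delta_n(V)=\dim\sum_{i\leq n}c_i\otimes V_i-\dim\sum_{i<n}c_i\otimes V_i$. Set
\begin{align}
d_n=\mathbb E_\mu[\delta_n]+\mathbb E_\nu[\delta_n],\qquad t_n=\big\lceil md_n+2m^{2/3}\big\rceil.
\end{align}
\item \emph{Query spaces:} The user draws one tuple from $\mu$ for each block of the desired message, and one tuple from $\nu$ for each block of the undesired message. All $2m$ draws are independent.
\item \emph{Queries:} Database $n$ receives its $2m$ subspaces, ordered by message index and then by block. It also receives an independent uniform $t_n\times2mK$ matrix $\mathbf R_n$ over $\F_q$.
\item \emph{Answers:} Database $n$ reads each share through the corresponding subspace, collects the readings in a vector $z_n\in\F_q^{2mK}$, and returns $\mathbf R_nz_n$.
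\item \emph{Successive cancellation:} The user recovers $z_1,\dots,z_N$ in this order, and then solves for the desired message.
\end{enumerate}

\subsection{Decodability, Privacy, and Achievable Rate}

\paragraph{Decodability:} Fix the query spaces, so that each $z_n$ is a linear function of the two messages. Given $z_1,\dots,z_{n-1}$, the possible values of $z_n$ form a known coset of a subspace $E_n$, which depends only on the query spaces. Distinct blocks involve distinct variables, so $\dim E_n$ is the sum of $\delta_n$ over the $2m$ drawn tuples. This is a sum of independent variables in $[0,K]$, with mean $md_n$ and variance at most $mK^2$. By Chebyshev's inequality,
\begin{align}
\Pr\big[\dim E_n>md_n+m^{2/3}\big]\leq K^2m^{-1/3}.
\end{align}
Outside this event, a union bound over the nonzero vectors of $E_n$ shows that $\mathbf R_n$ fails to be injective on $E_n$ with probability at most $q^{\dim E_n-t_n}\leq2^{-m^{2/3}}$. When it is injective, the answer $\mathbf R_nz_n$ identifies $z_n$ within its coset.

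Once all the $z_n$ are known, a desired block is determined if its tuple has rank $NK$. By Lemma~\ref{lem:queries}, this fails for some block with probability $O(m/q)=O(1/m)$. The total error probability is thus at most
\begin{align}
N\big(K^2m^{-1/3}+2^{-m^{2/3}}\big)+O(1/m),
\end{align}
which vanishes as $m\to\infty$.

\paragraph{Privacy:} Let $|S|\leq T$. Since $\mu_S=\nu_S$, the databases in $S$ see $2m$ independent draws from one distribution, whichever message is desired. The lengths $t_n$ do not depend on $\theta$, and the matrices $\mathbf R_n$ are independent of everything else. Hence \eqref{privacy} holds exactly, for every $m$.

\paragraph{Achievable Rate:} Since $\sum_n\delta_n(V)=\rk(V)\leq NK$, Lemma~\ref{lem:queries} gives
\begin{align}
\sum_{n=1}^Nd_n=\mathbb E_\mu[\rk(V)]+\mathbb E_\nu[\rk(V)]\leq2NK-(N-T)\kappa+O(1/q).
\end{align}
The user obtains $mNK$ desired symbols from $\sum_nt_n\leq m(2NK-(N-T)\kappa)+O(m^{2/3})$ downloaded symbols. Letting $m\to\infty$ proves Theorem~\ref{thm:general}.

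\subsection{Optimality}

We now prove Corollary~\ref{cor}. For $(N,K,T)=(4,2,2)$, Theorem~\ref{thm:upper} with $j=1$ gives $8/(8+4+1)=8/13$, which is the rate of Theorem~\ref{thm:422}.

The condition $T\geq N+1-N/\kappa$ is \eqref{range}, and it gives $T\geq\kappa$ by \eqref{range2}. If $\kappa=K$, then $j=K$ is admissible in Theorem~\ref{thm:upper}. If $\kappa=N-K$, then $j=T-\kappa$ is admissible. In both cases,
\begin{align}
K^2+j(T-j)=NK-(N-T)\kappa.
\end{align}
Hence \eqref{upper} equals the rate of Theorem~\ref{thm:general}, which is \eqref{capacity}.

\subsection{Further Examples}

\subsubsection{$N=6$ Databases, $K=2$, $T=4$}

Here $\kappa=2$, and \eqref{range} holds with equality. A block has $12$ symbols, and each database reads $2$ symbols of each message. For $K\leq N/2$, one block suffices and the matrices $\mathbf R_n$ are not needed. With probability $1-O(1/q)$, the undesired readings have rank at most $8$. With the same probability, those of the first four databases are independent, because their marginal is that of $\mu$. The user downloads both pairs of readings from databases 1 to 4, and only the sum of the two pairs from databases 5 and 6. It rebuilds the noise in these sums and subtracts it, just as the user in \cite{BUwtc} does. The rate is $12/20=3/5$, which is the capacity. The formula conjectured in \cite{FGHK} gives $6/11$.

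\subsubsection{$N=6$ Databases, $K=4$, $T=4$}

Again $\kappa=2$, and we apply the construction of the previous example to the dual code. A block has $24$ symbols, and each database reads $4$ symbols of each message. With high probability, the desired readings have rank $24$ and the undesired readings have rank at most $20$. The capacity is $24/44=6/11$, compared with $1/2$ for downloading both messages.

\section{Conclusion}

We studied PIR of one of two messages from MDS-coded databases with collusion. By arranging the undesired symbols as a noise vector whose redundancy is hidden from any $T$ databases, we determined the capacity for all $T\geq N+1-N/\min\{K,N-K\}$, for every linear MDS storage code. We also showed that the capacity for $N=4$, $K=T=2$ is $8/13$, so the upper bound of Sun and Jafar is tight and the rate $3/5$ is not optimal. Smaller colluding sets with $N\geq5$, and systems with more messages, remain open.

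\end{document}
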